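\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\square$\medskip}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\def\calx{{\cal X}}
\def\cald{{\cal D}}
\def\calf{{\cal F}}
\def\calu{{\cal U}}
\def\call{{\cal L}}
\newcommand{\sg}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{Stochastic Optimal Control with Delay in the Control:\\
large time behaviour of the HJB equation through time stretching}
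\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the control acts with delay, the Hamilton-Jacobi-Bellman (HJB) equation is infinite dimensional, degenerate and non-coercive, and it violates the structure condition. The mechanisms which usually drive the solution of an HJB equation to a stationary profile (smoothing, mixing, controllability) are then missing, and periodic regimes may be optimal in the long run.

We prove that the value function with horizon $T$ nevertheless satisfies $V_T(x)=\lambda T+w(x)+o(1)$, where $(\lambda,w)$ solves the ergodic HJB equation. The delays in the state and in the control are given by finite measures, the drift is a nonlinear perturbation of a stable linear one, no convexity is required, and the noise may be degenerate or absent. The running cost has to be $C^1$ in the state, or only H\"older continuous if the noise is nondegenerate. For linear equations with nondegenerate noise and asymptotically affine costs, $w$ is unique up to a constant. The expansion can fail for Lipschitz costs in the absence of noise, and for smooth costs involving the past of the control whatever the noise. The main tool is an asymptotic concavity of $V_T$ in $T$, obtained by stretching time along nearly optimal trajectories.
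\end{abstract}

\tableofcontents

\section{Introduction}

If a control acts with delay, as in advertising models with carry-over effects \cite{GMS}, the state has to record its past, and the HJB equation is set in an infinite dimensional space. The control moves this part of the state and the noise does not. Thus the structure condition, which asks that the control act only in directions where the noise acts, is violated. On a finite horizon, Gozzi and Masiero \cite{GM1} got around this obstacle for linear equations through a partial smoothing property of the transition semigroup. Optimal feedbacks and extensions are in \cite{GM2,GM3}, and a discounted problem is treated in \cite{FG}.

Such models are meant for long term planning, so a basic question is whether the horizon eventually ceases to matter. If $V_T$ is the value function with horizon $T$, one asks whether
\begin{equation}\label{eq:question}
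V_T(x)=\lambda T+w(x)+o(1)\qquad\hbox{as }T\to\infty .
\end{equation}
The number $\lambda$ is the optimal average cost. The information on optimal decisions is carried by the second term, since they depend on $V_T$ only through its increments in $x$. When \eqref{eq:question} fails, the best action today may depend on the exact date of an arbitrarily remote deadline.

In infinite dimension \eqref{eq:question} was proved, with an exponential rate, by Hu, Madec and Richou \cite{HMR} when the noise operator is invertible. Their method rests on ergodic backward equations \cite{FHT,DHT} (see \cite{LLT} for a path-dependent version) and needs the structure condition. Without that condition, what is known for general dissipative systems is the first term, $V_T/T\to\lambda$, together with an ergodic equation. This is due to Cosso, Fuhrman and Pham \cite{CFP} in finite dimension, and to Cosso, Guatteri and Tessitore \cite{CGT} for analytic semigroups, a class which leaves out delay equations. In finite dimension \eqref{eq:question} is known for uniformly elliptic equations (see e.g. \cite{Con}), for coercive Hamiltonians with some strict convexity (see \cite{Fa,BS,DS} for first order and \cite{CGMT} for degenerate second order equations), and when optimal trajectories approach a steady state \cite{ATZ}. Problems with delay in the control are in none of these classes.

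In this paper we prove \eqref{eq:question} for stochastic equations with delays in the state and in the control (Theorem \ref{th:main}). The delays are finite measures, so pointwise delays are included. The control set is any compact set, the cost of the control is any bounded Borel function, and no relation is imposed between the directions of the control and those of the noise. The state cost is $C^1$ or, for nondegenerate noise, H\"older continuous. To our knowledge the result is new even without delay, because the Hamiltonian is not coercive and the noise may vanish. As a consequence, planning with a rolling horizon is asymptotically optimal (Corollary \ref{cor:rolling}). For linear equations with nondegenerate noise and costs that are asymptotically affine along rays, we also prove that $w$ is unique up to a constant (Theorem \ref{th:unique}). Two examples show that the assumptions on the cost cannot simply be dropped. The ergodic equation is understood in the sense of dynamic programming, and we obtain neither differentiability of $w$ nor a rate of convergence.

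The key tool is the inequality
\begin{equation}\label{eq:key}
\limsup_{T\to\infty}\,\big[V_{T+\theta}(x)+V_{T-\theta}(x)-2V_T(x)\big]\le0 ,
\end{equation}
which we prove by running a nearly optimal control slightly slower and slightly faster. Rescaling time along optimal curves is the device of Davini and Siconolfi \cite{DS} for coercive first order equations. Time changes of the Brownian motion were used by Buckdahn, Cannarsa and Quincampoix \cite{BCQ} to obtain semiconcavity on a fixed horizon.

Three difficulties are specific to our setting. First, stretching time changes the delays, and with a pointwise delay the state is not differentiable in the stretching parameter uniformly in the control. We show that the offending term averages out. Second, the drift need not be contractive. We compensate for it by a change of probability, which a priori moves the cost by an amount of order $\sqrt T$, and we control its effect through a bound on the variance of the optimal cost. Third, for H\"older costs the missing derivative must be recovered from the noise, by a partial smoothing in the spirit of \cite{GM1} applied at all time scales.

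\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{sec:prel} contains the notation and some estimates on dilations of kernels.
\item Section \ref{sec:setting} introduces the problem, its reformulation and the assumptions.
\item Section \ref{sec:unif} gives estimates on the value function which are uniform in the horizon.
\item Section \ref{sec:stretch} is devoted to the proof of \eqref{eq:key}.
\item Section \ref{sec:hjb} contains the results on the HJB equation and the counterexamples.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}

Euclidean and operator norms are written $|\cdot|$. We denote by $UC^1$ the class of $C^1$ maps whose derivative is bounded and uniformly continuous; the maps themselves may be unbounded. The H\"older seminorm of exponent $\alpha$ on $\R^n$ is $[\,\cdot\,]_\alpha$.

For a random variable $\xi$ we write $\|\xi\|_p$ for its $L^p$ norm and $\sg{\xi}:=\sup_{p\ge2}p^{-1/2}\|\xi\|_p$. A finite dimensional Gaussian vector satisfies $\sg\xi\le C\|\xi\|_2$. Expanding the exponential gives, for an absolute constant $C$,
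\begin{equation}\label{eq:subg}
\E\exp\big(|\xi|^2/(C\sg\xi^2)\big)\le2 .
\end{equation}
Kernels are extended by zero to negative times, and
$$
h*v(t):=\int_0^th(t-s)v(s)\,ds,\qquad h*dZ(t):=\int_0^th(t-s)\,dZ(s).
$$
The constant $C$ may change from line to line.

\subsection{Dilation of kernels}

Let $r,K$ be matrix valued functions on $[0,\infty)$. Suppose that $r$ is Lipschitz, that $K$ has bounded variation with variation measure $|dK|$, and that for some $M,\gamma>0$
\begin{equation}\label{eq:decay}
|r(t)|+|r'(t)|+|K(t)|+|dK|([t,\infty))\le Me^{-3\gamma t}.
\end{equation}
For $\eps\in(0,1/2]$ set $c_\pm:=1\pm\eps$ and
\begin{equation}\label{eq:dil}
K_\pm(t):=c_\pm K(c_\pm t),\qquad R_\pm(t):=c_\pm r(c_\pm t),\qquad r_\pm(t):=\sqrt{c_\pm}\,r(c_\pm t).
\end{equation}
If $K$ jumps at a positive time, then $K_++K_--2K$ is of order $\eps$ in $L^1$ and no smaller. Part (iii) below says that it is still $o(\eps)$ in a weak sense.

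\begin{lemma}\label{lm:kernels}
As $\eps\to0$ the following hold.
\begin{itemize}
\item[(i)] $R_\pm-r$ and $r_\pm-r$ are $O(\eps)$ in $L^1$, $L^2$ and $L^\infty$. Moreover $R_++R_--2r$ and $r_++r_--2r$ are $o(\eps)$ in $L^1$ and $L^2$.
\item[(ii)] $\int_0^h|K_\pm-K|\,dt\le C\eps\,(h\wedge1)$ for all $h>0$.
\item[(iii)] Let $u$ be measurable and bounded and let $\chi:=(K_++K_--2K)*u$. Then $|\chi|\le C\eps\|u\|_\infty$. For every matrix valued $\Psi\in L^1(\R)$ and every $h>0$,
\begin{equation}\label{eq:osc}
\Big|\int_\R\Psi\chi\,ds\Big|\le\frac{\eps\|u\|_\infty}{h}\Big(\omega_0(\eps)\|\Psi\|_{L^1}+C\int_0^h\|\Psi(\cdot+v)-\Psi\|_{L^1}\,dv\Big),
\end{equation}
where $\omega_0(\eps)\to0$ depends only on $K$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $p=1,2$ dilations act continuously on $L^p$, and $tr'(t)\in L^p$. Hence $c\mapsto r(c\,\cdot)$ is of class $C^1$ with values in $L^p$. The bound in $L^\infty$ follows from \eqref{eq:decay}.

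(ii) A point $s$ lies between $t$ and $c_\pm t$ only for $t$ in an interval of length at most $2\eps s$, and $s\le2h$ if $t\le h$. By Fubini's theorem
$$
\int_0^h|K(c_\pm t)-K(t)|\,dt\le2\eps\int_{[0,2h]}s\,|dK|(s),
$$
and the claim follows from \eqref{eq:decay}.

(iii) The first bound follows from (ii). Let $G(t):=\int_t^\infty K$. The primitive of $K_++K_--2K$ vanishing at $0$ is $\Gamma:=2G-G(c_+\cdot)-G(c_-\cdot)$, and $\|\Gamma\|_{L^1}=o(\eps)$ by the argument of (i). The average
$$
\bar\chi(s):=\frac1h\int_0^h\chi(s-v)\,dv=\frac1h\big[\Gamma*u(s)-\Gamma*u(s-h)\big]
$$
is therefore bounded by $2h^{-1}\|\Gamma\|_{L^1}\|u\|_\infty$. To conclude, write
$$
\int\Psi\chi\,ds=\int\Psi\bar\chi\,ds+\frac1h\int_0^h\!\!\int\big(\Psi(s)-\Psi(s+v)\big)\chi(s)\,ds\,dv .
$$
\end{proof}

\section{Setting of the problem and main assumptions}\label{sec:setting}

\subsection{State equation}

We consider the following equation in $\R^n$:
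\begin{equation}\label{eq:state}
dy(t)=\Big[\int_{[-d,0]}a(d\xi)y(t+\xi)+\int_{[-d,0]}b(d\xi)u(t+\xi)+f(y(t))+\sigma F(y(t))\Big]dt+\sigma\,dW(t).
\end{equation}
The initial data are $y(0)=y_0\in\R^n$ and the restrictions $y_1,u_0$ of $y,u$ to $[-d,0)$, which are given square integrable functions. Let $r$ be the fundamental solution of the linear part: $r=0$ on $(-\infty,0)$, $r(0)=I$, and $r'(t)=\int a(d\xi)r(t+\xi)$ for a.e. $t>0$.

\begin{hypothesis}\label{hp:state}
\begin{itemize}
\item[]
\item[(i)] $a$ and $b$ are finite signed measures on $[-d,0]$ with values in $\call(\R^n;\R^n)$ and $\call(\R^m;\R^n)$ respectively, and $\sigma\in\call(\R^k;\R^n)$;
\item[(ii)] the control takes values in a nonempty compact set $U\subset\R^m$;
\item[(iii)] $r$ decays exponentially;
\item[(iv)] $f\in UC^1(\R^n;\R^n)$ and $\|\nabla f\|_\infty\int_0^\infty|r(t)|\,dt<1$;
\item[(v)] $F\in UC^1(\R^n;\R^k)$ is bounded.
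\end{itemize}
\end{hypothesis}

A \emph{control system} consists of a filtered probability space $(\Omega,\calf,(\calf_t),\P)$, an $(\calf_t)$-Brownian motion $W$ in $\R^k$, and a progressively measurable $U$-valued process $u$. We denote it simply by $u$, and we write $\calu$ for the family of all control systems.

\begin{remark}\rm
The equation of \cite{GM1} corresponds to $a=a_0\delta_0$, $b=b_0\delta_0+b_1(\xi)d\xi$ and $f=0$, $F=0$. Then (iii) says that $a_0$ is stable. The Lipschitz condition on the Hamiltonian assumed there forces $U$ to be bounded.

Condition (iv) covers every undelayed drift $f_0\in UC^1$ with $\langle\nabla f_0\,h,h\rangle\le-\kappa|h|^2$ for some $\kappa>0$. Indeed, take $a=-\mu I\delta_0$ and $f=f_0+\mu I$ with $\mu$ large, so that $\|\nabla f\|^2_\infty\le\mu^2-2\mu\kappa+\|\nabla f_0\|_\infty^2<\mu^2$.

There is no smallness condition on $F$. If $\sigma$ is onto, $\sigma F$ is an arbitrary bounded $UC^1$ drift, and the equation need not be contractive.
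\end{remark}

\subsection{Infinite dimensional reformulation}

Set $K(t):=\int r(t+\xi)b(d\xi)$. The function $r$ has a jump at $0$ and is Lipschitz afterwards, so $K$ has bounded variation. We fix $\gamma>0$ so small that \eqref{eq:decay} holds and
\begin{equation}\label{eq:q}
q:=\|\nabla f\|_\infty\int_0^\infty e^{\gamma t}|r(t)|\,dt<1 .
\end{equation}
By variation of constants, \eqref{eq:state} is equivalent to
\begin{align}
y&=x+K*u+r*f(y)+r*\sigma dZ,\label{eq:volt}\\
dZ&=dW+F(y)\,dt.\label{eq:Z}
\end{align}
Here $x$ is the solution of \eqref{eq:state} when $f$, $\sigma$ and the control after time $0$ are set to zero. We take the curve $x$ as the initial state, as in \cite{VZ} and in the lifting of \cite{GM3}. The state space is the separable Banach space
$$
\calx:=\big\{x\in C([0,\infty);\R^n):\ e^{\gamma s}x(s)\to0\hbox{ as }s\to\infty\big\},\qquad\|x\|:=\sup_{s\ge0}e^{\gamma s}|x(s)| .
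$$
The state at time $t$ is the curve
\begin{equation}\label{eq:X}
X_t(s):=x(t+s)+\int_0^tK(t+s-\tau)u(\tau)\,d\tau+\int_0^tr(t+s-\tau)\big[f(y(\tau))\,d\tau+\sigma\,dZ(\tau)\big].
\end{equation}
Then $X_t(0)=y(t)$, and after time $t$ the system evolves by the same rules with $X_t$ in place of $x$. For every $x\in\calx$ and $u\in\calu$, the system \eqref{eq:volt}--\eqref{eq:Z} has a unique solution, since its nonlinearities are Lipschitz.

Let $\calx_1$ be the Hilbert space with norm $\big(\int_0^\infty e^{4\gamma s}(|x|^2+|x'|^2)\,ds\big)^{1/2}$. By the Arzel\`a-Ascoli theorem it is compactly embedded in $\calx$. The linear map $(y_0,y_1,u_0)\mapsto x$ is bounded with values in $\calx_1$. Hence \emph{bounded sets of initial data give relatively compact subsets of $\calx$}.

We shall use \eqref{eq:volt} and \eqref{eq:X} under several probabilities. We call $Z$ a \emph{driver} if it is an $(\calf_t)$-Brownian motion plus a drift bounded by $2\|F\|_\infty+1$.

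\begin{lemma}\label{lm:apriori}
Let $y,X$ be given by \eqref{eq:volt} and \eqref{eq:X}, where $Z$ is any driver. The following hold uniformly with respect to $u$, $Z$ and $t\ge0$.
\begin{itemize}
\item[(i)] There is $C_0\ge1$ such that $\sg{y(t)}$ and $(\E\|X_t\|^4)^{1/4}$ are at most $C_0(1+e^{-\gamma t}\|x\|)$.
\item[(ii)] For fixed $x$, $\|y(t+h)-y(t)\|_2\to0$ as $h\downarrow0$.
\item[(iii)] If $y',X'$ start from $x'$ and have the same $u$ and $Z$, then almost surely
$$|y(t)-y'(t)|\le\|X_t-X'_t\|\le Ce^{-\gamma t}\|x-x'\|.$$
\item[(iv)] For fixed $x$, if $\psi_j\to0$ uniformly on compact subsets of $\calx$ and $|\psi_j|\le C(1+\|\cdot\|)$, then $\E|\psi_j(X_t)|\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
The term $r*\sigma dZ$ is the sum of a bounded term and of a Gaussian one with bounded variance. So the locally bounded function $m(t):=\sg{y(t)}$ satisfies
$$
m\le C+\|x\|e^{-\gamma t}+\|\nabla f\|_\infty\,|r|*m ,
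$$
and iteration with \eqref{eq:q} gives the bound on $y$. Next we claim that
\begin{equation}\label{eq:X1}
\big(\E\|X_t-x(t+\cdot)\|_{\calx_1}^4\big)^{1/4}\le C(1+e^{-\gamma t}\|x\|).
\end{equation}
For the last integral in \eqref{eq:X}, use $\|r(\tau+\cdot)\|_{\calx_1}\le Ce^{-3\gamma\tau}$ and the inequalities of Minkowski and Burkholder. The control term is at most $Ce^{-3\gamma s}$. Its increment between $s$ and $s+h$ is at most
$$
C\int_s^\infty|K(\tau+h)-K(\tau)|\,d\tau\le Ch\,|dK|([s,\infty))\le Che^{-3\gamma s}.
$$
This proves \eqref{eq:X1} and (i). The set $\{x(t+\cdot):t\ge0\}$ is relatively compact in $\calx$, so \eqref{eq:X1} also shows that the laws of $X_t$ are tight. With (i) this gives (iv).

For (ii), note that $x$ is uniformly continuous and that translations are continuous at $K$ in $L^1(\R)$ and at $r$ in $L^1(\R)\cap L^2(\R)$. For (iii), iterate $|y-y'|\le\|x-x'\|e^{-\gamma t}+\|\nabla f\|_\infty|r|*|y-y'|$ and insert the result in \eqref{eq:X}.
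\end{proof}

\subsection{Optimal control problem}

Let $\ell(y,v):=\ell_0(y)+\ell_1(v)$. For a continuous function $\psi$ on $\calx$ with linear growth, set
$$
J_T(x,u;\psi):=\E\Big[\int_0^T\ell(y(t),u(t))\,dt+\psi(X_T)\Big],\qquad S_T\psi(x):=\inf_{u\in\calu}J_T(x,u;\psi).
$$
The value function is $V_T:=S_T\phi$, where $\phi(x):=\bar\phi(x(0))$, so that the final cost is $\bar\phi(y(T))$.

\begin{hypothesis}\label{hp:cost}
The function $\ell_1:U\to\R$ is Borel and bounded, $\bar\phi:\R^n\to\R$ is uniformly continuous, and one of the following holds:
\begin{itemize}
\item[(A)] $\ell_0\in UC^1(\R^n;\R)$, in which case we put $\alpha:=1$;
\item[(B)] $\sigma$ is onto and, for some $\alpha\in(0,1]$, we have $|\ell_0(y)-\ell_0(y')|\le C|y-y'|^\alpha$ whenever $|y-y'|\le1$.
\end{itemize}
\end{hypothesis}
Hypotheses \ref{hp:state} and \ref{hp:cost} are in force from now on, except in Subsection \ref{ss:examples}.

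Formally, the HJB equation and its ergodic version are
\begin{align}
\partial_TV&=\call V+\ell_0(x(0))+H_{min}(\nabla^BV),\qquad V_0=\phi,\label{eq:HJB}\\
\lambda&=\call w+\ell_0(x(0))+H_{min}(\nabla^Bw).\label{eq:EHJB}
\end{align}
Here $\call$ is the generator of the uncontrolled process $X$, $\nabla^B$ is the derivative along the directions $Bv:=K(\cdot)v$, and $H_{min}(p):=\inf_{v\in U}\{\langle p,v\rangle+\ell_1(v)\}$. The noise acts along the directions $r(\cdot)\sigma v$. Taking Laplace transforms, one sees that the structure condition holds only if $b=b_0\delta_0$ with $\operatorname{Im}b_0\subset\operatorname{Im}\sigma$.

For $N\ge1$ and $\beta>0$ put
$$
D(x,x'):=\min\{1,N\|x-x'\|^\alpha\}\,(1+\beta\|x\|+\beta\|x'\|),\qquad[\psi]:=\sup_{x\ne x'}\frac{|\psi(x)-\psi(x')|}{D(x,x')} .
$$
The space $\cald:=\{\psi:[\psi]<\infty\}$ contains the Lipschitz functions. It does not depend on $N$ and $\beta$, which will be chosen in Proposition \ref{pr:harris}.

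\begin{definition}
A pair $(\lambda,w)\in\R\times\cald$ is a solution of \eqref{eq:EHJB} if $S_tw=w+\lambda t$ for all $t\ge0$.
\end{definition}

\begin{lemma}\label{lm:dpp}
Let $\psi\in\cald$.
\begin{itemize}
\item[(i)] $[S_t\psi]\le C_t(1+[\psi])$, with $C_t$ locally bounded in $t$.
\item[(ii)] For $x\in\calx$, $u\in\calu$ and $t\le T$ we have $\E\big[\int_t^T\ell(y,u)\,ds+\psi(X_T)\,\big|\,\calf_t\big]\ge S_{T-t}\psi(X_t)$.
\item[(iii)] $S_{t+s}\psi=S_tS_s\psi$. The infimum defining $S_t\psi$ does not change if one fixes the probability space and uses only controls adapted to $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Drive two initial states with the same $u$ and $W$. Gronwall's lemma gives $\|X_s-X_s'\|\le C_t\|x-x'\|$ for $s\le t$. With Lemma \ref{lm:apriori}-(i) we get $[J_t(\cdot,u;\psi)]\le C_t(1+[\psi])$, and this bound passes to any infimum. This proves (i).

For the rest we recall Nisio's construction \cite{Ni}. Let $I_h\psi$ be the infimum of $J_h(\cdot,v;\psi)$ over the constant controls $v\in U$. For a partition $\pi$ of $[0,t]$ with steps $h_1,\dots,h_j$, let $I_\pi:=I_{h_1}\cdots I_{h_j}$. These operators preserve $\cald$. Conditioning backwards along $\pi$ shows that $I_\pi\psi$ bounds from below, also conditionally, the cost of every control that is constant on the intervals of $\pi$. This bound is approached on any probability space by choosing the control at each node as a countably valued function of the current state.

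Give $U$ the separable metric $|v-v'|+|\ell_1(v)-\ell_1(v')|$. Along any sequence of partitions with vanishing mesh, every control is a limit in $L^1(dt\otimes\P)$ of adapted step controls \cite[Section 3.2]{Kr}, and the states and costs converge. Hence $I_\pi\psi\downarrow S_t\psi$ along the dyadic partitions. Both (ii) and the last claim of (iii) follow, and (ii) gives $S_{t+s}\psi\ge S_tS_s\psi$. Conversely $S_{t+s}\psi\le I_\pi I_{\pi'}\psi$ for partitions $\pi$ of $[0,t]$ and $\pi'$ of $[0,s]$. Since $I_\pi$ commutes with decreasing limits, we conclude by refining first $\pi'$ and then $\pi$.
\end{proof}

\section{Estimates uniform in the horizon}\label{sec:unif}

\subsection{Continuity and growth}

We adapt to the nonlinear semigroup $S_t$ the proof of Harris' theorem in \cite{HM} and its weak form in \cite{HMS}. The two trajectories to be compared use the same control process, so no relation between $b$ and $\sigma$ is needed.

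\begin{proposition}\label{pr:harris}
There are $N,\beta,t_0,C>0$ and $\mu\in(0,1)$ such that $[S_{t_0}\psi]\le C+(1-\mu)[\psi]$ for all $\psi\in\cald$.
\end{proposition}
\begin{proof}
Fix $x,x'\in\calx$, $u\in\calu$ and $t>0$. Let $y,Z,X$ be the processes starting from $x$, and let $y',X'$ start from $x'$ with the same $u$ and $Z$. Put $g:=F(y')-F(y)$ and
$$
\rho:=\exp\Big(\int_0^tg\,dW-\frac12\int_0^t|g|^2ds\Big).
$$
Under $\rho\P$ the process $W':=W-\int g\,ds$ is a Brownian motion on $[0,t]$, and $dZ=dW'+F(y')ds$. Thus $y'$ is the state of a control system, and
\begin{equation}\label{eq:compare}
S_t\psi(x')-J_t(x,u;\psi)\le\E\Big[\rho\int_0^t\ell(y',u)\,ds-\int_0^t\ell(y,u)\,ds\Big]+I,
\end{equation}
where $I:=\E[\rho\psi(X'_t)-\psi(X_t)]$.

By Lemma \ref{lm:apriori}-(iii), $\int_0^t|g|^2ds\le C\|x-x'\|^2$ almost surely. Set $R:=2C_0$. There are then $C_1,p>0$, independent of $t$, such that
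$$
\|\rho-1\|_2\le C_1\|x-x'\|\quad\hbox{if }\|x-x'\|\le1,\qquad\E[\rho\wedge1]\ge p\quad\hbox{if }\|x-x'\|\le4R.
$$
The second bound holds because $\E|\log\rho|$ is bounded. By the first bound and Lemma \ref{lm:apriori}, the first term on the right of \eqref{eq:compare} is at most $C_tD(x,x')$. For $\|x-x'\|>1$ this follows by estimating the two costs separately.

It remains to show that $I\le(1-\mu)D(x,x')$ when $[\psi]=1$. In that case $\psi(z)-\frac12-\beta\|z\|\le\psi(z')+\frac12+\beta\|z'\|$ for all $z,z'$. After adding a constant we may therefore assume $|\psi|\le\frac12+\beta\|\cdot\|$. We split
$$
I=\E\big[(\rho\wedge1)(\psi(X'_t)-\psi(X_t))\big]+\E\big[(\rho-1)^+\psi(X'_t)\big]-\E\big[(1-\rho)^+\psi(X_t)\big].
$$
Let $v:=\|x\|+\|x'\|$ and take $t$ so large that $C_0e^{-\gamma t}\le1/4$. Then the $L^2$ norms of $\|X_t\|$ and $\|X'_t\|$, taken under either probability, add up to at most $R+v/4$. Moreover
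$$
\min\{1,N\|X_t-X'_t\|^\alpha\}\le m:=\min\{1,CNe^{-\alpha\gamma t}\|x-x'\|^\alpha\}.
$$
Since $\E(\rho-1)^+=\E(1-\rho)^+=1-\E[\rho\wedge1]$, the splitting gives
\begin{align}
I&\le1-(1-m)\,\E[\rho\wedge1]+\beta(R+v/4),\label{eq:Ia}\\
I&\le(m+\|\rho-1\|_2)\,\big(1+\beta(R+v/4)\big).\label{eq:Ib}
\end{align}
Choose $\beta:=p/(8R)$ and $N:=1+8C_1$. Then choose $t=t_0$ so large that also $Ce^{-\alpha\gamma t}\le1/8$ and $CNe^{-\alpha\gamma t}(4R)^\alpha\le1/2$. There are three cases.
\begin{itemize}
\item If $N\|x-x'\|^\alpha<1$, then \eqref{eq:Ib} gives $I\le\frac14N\|x-x'\|^\alpha\cdot2(1+\beta v)=\frac12D(x,x')$.
\item If $N\|x-x'\|^\alpha\ge1$ and $v\le4R$, then \eqref{eq:Ia} gives $I\le1-p/2+2\beta R\le(1-p/4)D(x,x')$.
\item If $N\|x-x'\|^\alpha\ge1$ and $v>4R$, then \eqref{eq:Ia} gives $I\le1+\beta v/2\le\frac{1+2\beta R}{1+4\beta R}D(x,x')$.
\end{itemize}
Taking the infimum over $u$ in \eqref{eq:compare} and exchanging $x$ and $x'$ completes the proof.
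\end{proof}

\begin{corollary}\label{cor:lambda}
There is $\lambda\in\R$ such that, for every $\psi\in\cald$,
$$
\sup_{T\ge0}\,[S_T\psi]<\infty,\qquad|S_T\psi(x)-\lambda T|\le C_\psi(1+\|x\|)\quad\hbox{for all }T\ge0,\ x\in\calx.
$$
\end{corollary}
\begin{proof}
The first bound follows from Proposition \ref{pr:harris} and Lemma \ref{lm:dpp}. Let $A(T):=S_T0\,(0)$. Since $A(T+s)=S_T(S_s0)(0)$ and $|S_s0-A(s)|\le C(1+\|\cdot\|)$, Lemma \ref{lm:apriori}-(i) gives
$$
|A(T+s)-A(T)-A(s)|\le C .
$$
So $A+C$ is subadditive and $A-C$ is superadditive. Hence $A(T)/T$ has a limit $\lambda$, and $|A(T)-\lambda T|\le C$. Finally $|S_T\psi(0)-A(T)|\le\sup_u\E|\psi(X_T)|\le C_\psi$.
\end{proof}

\subsection{Variance of the optimal cost}

We know nothing about the mixing properties of the optimal trajectories. Optimality alone, however, makes the cost fluctuate on the diffusive scale at most. We denote the realized cost by
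$$
\Xi:=\int_0^T\ell(y,u)\,dt+\bar\phi(y(T)).
$$

\begin{lemma}\label{lm:var}
Let $\bar\phi$ be Lipschitz and $x\in\calx$. For every $T\ge1$ there is $u\in\calu$ such that
$$
\E\,\Xi\le V_T(x)+1/T,\qquad\|\Xi-\E\,\Xi\|_2\le C\sqrt T,
$$
with $C$ independent of $T$.
\end{lemma}
\begin{proof}
Take $u$ with $\E\,\Xi\le V_T(x)+\eta$, where $\eta\le1/T$ is to be chosen. Put
$$
M_t:=\E[\Xi\,|\,\calf_t],\qquad Y_t:=\int_0^t\ell(y,u)\,ds+V_{T-t}(X_t).
$$
By Lemma \ref{lm:dpp}, $M_t\ge Y_t$ and $\E Y_t\ge V_T(x)$. Hence $\|M_t-Y_t\|_1\le\eta$. Also $\|M_t-Y_t\|_4\le C_T$, with $C_T$ independent of $u$. By interpolation we can choose $\eta$ so that $\|M_t-Y_t\|_2\le1$ for all $t\le T$.

By Corollary \ref{cor:lambda} and Lemma \ref{lm:apriori}-(i), $\|Y_t-Y_s\|_2\le C$ whenever $|t-s|\le1$, with $C$ independent of $T$. The same then holds for $M$. Since $Y_0$ is deterministic, $M_0$ has variance at most $1$. The claim follows from the orthogonality of the increments of the martingale $M$.
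\end{proof}

\section{Stretching the time}\label{sec:stretch}

Throughout this section $\bar\phi$ is Lipschitz, and we fix $\theta>0$ and $x\in\calx$ with compact support. We let $T\to\infty$ and put
$$
\eps:=\theta/T,\qquad\hbox{so that }c_\pm T=T\pm\theta .
$$
For each $T$ we take the control system of Lemma \ref{lm:var}, with its processes $y$ and $Z$. Constants and the symbols $O,o$ may depend on $x$ and $\theta$, but they are uniform in $T$ and in $t\in[0,T]$. We write $o_2(\eps)$ for a process whose norm in $L^2(\P)$ is $o(\eps)$.

\subsection{The stretched systems}

With the kernels \eqref{eq:dil}, set
$$
\chi:=(K_++K_--2K)*u,\qquad\nu:=\tfrac12\nabla F(y)\chi .
$$
Both are bounded by $C\eps$. We define $y^\pm$ on $[0,T]$ by
\begin{equation}\label{eq:ypm}
y^\pm=x+K_\pm*u+R_\pm*f(y^\pm)+r_\pm*\sigma(dZ+\nu\,dt).
\end{equation}
The correction $\nu$ serves to remove the oscillating term $\chi$ from the change of probability that follows. Let
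$$
g_\pm:=\sqrt{c_\pm}\,F(y^\pm)-F(y)-\nu,\qquad\rho_\pm(t):=\exp\Big(\int_0^tg_\pm\,dW-\frac12\int_0^t|g_\pm|^2ds\Big).
$$
Write $\rho_\pm:=\rho_\pm(T)$ and $\P^\pm:=\rho_\pm\P$. Since $g_\pm$ is bounded, $W^\pm:=W-\int g_\pm\,ds$ is a Brownian motion on $[0,T]$ under $\P^\pm$, and
\begin{equation}\label{eq:Zpm}
dZ+\nu\,dt=dW^\pm+\sqrt{c_\pm}\,F(y^\pm)\,dt .
\end{equation}
In particular, for large $T$, $Z$ is a driver under $\P^\pm$ as well.

\begin{lemma}\label{lm:admissible}
Let $x^\pm:=x(\cdot/c_\pm)$ and $\Xi_\pm:=c_\pm\int_0^T\ell(y^\pm,u)\,dt+\bar\phi(y^\pm(T))$. Then
$$V_{T\pm\theta}(x^\pm)\le\E[\rho_\pm\Xi_\pm].$$
\end{lemma}
\begin{proof}
Write $c=c_\pm$. Consider the control system with probability $\P^\pm$, filtration $(\calf_{t/c})$, Brownian motion $\sqrt c\,W^\pm(t/c)$ and control $u(t/c)$. Insert \eqref{eq:Zpm} in \eqref{eq:ypm} and change variables in the integrals. This shows that $y^\pm(t/c)$ solves \eqref{eq:volt}--\eqref{eq:Z} for this system on $[0,cT]$, with initial state $x^\pm$. Its realized cost is $\Xi_\pm$.
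\end{proof}

Put $\delta_\pm:=y^\pm-y$. Subtracting \eqref{eq:volt} from \eqref{eq:ypm} we obtain
\begin{equation}\label{eq:delta}
\begin{split}
\delta_\pm={}&(K_\pm-K)*u+R_\pm*\big(f(y^\pm)-f(y)\big)+(R_\pm-r)*f(y)\\
&+(r_\pm-r)*\sigma dZ+r_\pm*\sigma\nu .
\end{split}
\end{equation}

\begin{lemma}\label{lm:second}
\begin{itemize}
\item[]
\item[(i)] $\sg{\delta_\pm(t)}+\sg{g_\pm(t)}\le C\eps$ under each of $\P,\P^+,\P^-$.
\item[(ii)] $\delta_++\delta_-=\chi+o_2(\eps)$ and $g_++g_-=o_2(\eps)$.
\item[(iii)] For every $\psi\in UC^1(\R^n;\R)$, $\ \E\int_0^T\big[\psi(y^+)+\psi(y^-)-2\psi(y)\big]dt\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By Lemmas \ref{lm:kernels} and \ref{lm:apriori}, all the terms in \eqref{eq:delta} except the second are $O(\eps)$ in the norm $\sg\cdot$. Since $\|R_\pm\|_{L^1}=\|r\|_{L^1}$, the second is at most $q\sup_{t\le T}\sg{\delta_\pm(t)}$. This supremum is finite by Gronwall's lemma, so it is $O(\eps)$. The bound on $g_\pm$ follows.

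(ii) By (i), for every map $\Phi\in UC^1$,
\begin{equation}\label{eq:taylor}
\Phi(y^\pm)-\Phi(y)=\nabla\Phi(y)\delta_\pm+o_2(\eps).
\end{equation}
Let $e:=\delta_++\delta_--\chi$. Add the two equations \eqref{eq:delta}, and use \eqref{eq:taylor} for $f$, Lemma \ref{lm:kernels}-(i) and the definition of $\nu$. We get
\begin{equation}\label{eq:e}
e=r*\big(\nabla f(y)e\big)+r*\big(\Theta(y)\chi\big)+o_2(\eps),\qquad\Theta:=\nabla f+\sigma\nabla F.
\end{equation}
To the second term we apply \eqref{eq:osc} pathwise, with $\Psi(s):=r(t-s)\Theta(y(s))1_{[0,t]}(s)$. We have $\|\Psi\|_{L^1}\le C$. The map $\Theta$ is bounded and uniformly continuous, so Lemma \ref{lm:apriori}-(ii) provides a modulus $\omega$, independent of $t$ and $T$, with
$$
\big\|\,\|\Psi(\cdot+v)-\Psi\|_{L^1}\big\|_2\le\omega(v).
$$
Hence $\|r*(\Theta(y)\chi)(t)\|_2\le C\eps\,(\omega_0(\eps)/h+\omega(h))$ for every $h>0$. Taking $h=\omega_0(\eps)^{1/2}$ shows that this is $o(\eps)$. Now \eqref{eq:e} and \eqref{eq:q} give $e=o_2(\eps)$. Finally, by \eqref{eq:taylor} for $F$,
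$$
g_++g_-=\nabla F(y)(\chi+e)-2\nu+o_2(\eps)=o_2(\eps).
$$

(iii) By \eqref{eq:taylor} and (ii), the expression equals $\E\int_0^T\nabla\psi(y)\chi\,dt+o(\eps T)$. Apply \eqref{eq:osc} with $\Psi:=\nabla\psi(y)1_{[0,T]}$. Now $\|\Psi\|_{L^1}\le CT$ and $\E\|\Psi(\cdot+v)-\Psi\|_{L^1}\le T\omega(v)$ for some modulus $\omega$. So the first term is $o(\eps T)$ as well, and $\eps T=\theta$.
\end{proof}

\begin{lemma}\label{lm:rho}
We have $\|\rho_\pm-1\|_2=O(T^{-1/2})$ and $\|\rho_++\rho_--2\|_2=o(T^{-1/2})$.
\end{lemma}
\begin{proof}
For $p\ge1$ the Cauchy-Schwarz and Jensen inequalities give
$$
\big(\E\rho_\pm(t)^p\big)^2\le\E\exp\Big(2p^2\int_0^T|g_\pm|^2ds\Big)\le\frac1T\int_0^T\E\exp\big(2p^2T|g_\pm(s)|^2\big)\,ds .
$$
Since $T\eps^2\to0$, Lemma \ref{lm:second}-(i) and \eqref{eq:subg} bound the right side by $2$ for large $T$. Take $p=8$. From $d\rho_\pm=\rho_\pm g_\pm dW$ and Burkholder's inequality we obtain $\|\rho_\pm(t)-1\|_4\le C\eps\sqrt T$, which gives the first claim. Moreover
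$$
\rho_++\rho_--2=\int_0^T(g_++g_-)\,dW+\sum_\pm\int_0^T(\rho_\pm(t)-1)\,g_\pm\,dW .
$$
By Lemma \ref{lm:second} its $L^2$ norm is at most $o(\eps)\sqrt T+C\eps^2T=o(T^{-1/2})$.
\end{proof}

\subsection{Partial smoothing along the stretched systems}

For a continuous $\psi:\R^n\to\R$ with linear growth, let
$$
\Lambda_\pm(\psi):=\E\Big[\rho_\pm\int_0^T\big(\psi(y^\pm)-\psi(y)\big)\,dt\Big].
$$
For $\psi$ of class $C^{\alpha'}$ the pathwise bound on this quantity is $\eps^{\alpha'}T$, which diverges. The noise restores the order $\eps T$. In the proof we freeze the drift shortly before time $t$, as in \cite{DR}.

\begin{lemma}\label{lm:smooth}
Let $\sigma$ be onto and $\alpha'\in(0,1)$. Then $|\Lambda_\pm(\psi)|\le C[\psi]_{\alpha'}$ for every bounded $\alpha'$-H\"older function $\psi$, with $C$ independent of $\psi$ and $T$.
\end{lemma}
\begin{proof}
By mollification we may take $\psi\in C^2_b$. We work under $\P^\pm$, with expectation $\E^\pm$. For $t\in(0,T]$ and $\tau\in[0,1]$ put $Y:=(1-\tau)y(t)+\tau y^\pm(t)$ and $\zeta:=\delta_\pm(t)/\eps$. Since $\Lambda_\pm(\psi)=\eps\int_0^T\int_0^1\E^\pm[\nabla\psi(Y)\zeta]\,d\tau\,dt$, it is enough to prove
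\begin{equation}\label{eq:claim}
\big|\E^\pm[\nabla\psi(Y)\zeta]\big|\le C[\psi]_{\alpha'}(1\wedge t)^{-1/2}.
\end{equation}

Let $0<h\le1\wedge t$. Define $Y_h$ and $\zeta_h$ like $Y$ and $\zeta$, but restricting all the integrals in \eqref{eq:volt}, \eqref{eq:ypm} and \eqref{eq:delta} to $[0,t-h]$. They are $\calf_{t-h}$-measurable. Let also
$$
G_h:=\int_{t-h}^t\big[(1-\tau)r+\tau r_\pm\big](t-s)\,\sigma\,dW^\pm(s).
$$
The difference $Y-Y_h-G_h$ consists of Lebesgue integrals over $[t-h,t]$. Lemmas \ref{lm:kernels}, \ref{lm:apriori} and \ref{lm:second}-(i) give
\begin{equation}\label{eq:freeze}
\|Y-Y_h-G_h\|_2\le Ch,\qquad\|\zeta-\zeta_h\|_2\le C\sqrt h,\qquad\|\zeta_h\|_2\le C .
\end{equation}
The Gaussian vector $G_h$ is independent of $\calf_{t-h}$. Its covariance is at least $C^{-1}hI$, because $\sigma$ is onto and the kernel is Lipschitz and equals $(1-\tau+\tau\sqrt{c_\pm})I$ at $0$. Thus $\psi_h:=\E^\pm\psi(\cdot+G_h)$ satisfies
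\begin{equation}\label{eq:heat}
\|\nabla^j\psi_h\|_\infty\le Ch^{(\alpha'-j)/2}[\psi]_{\alpha'},\qquad j=1,2 .
\end{equation}

Set $A_h:=\E^\pm[\nabla\psi(Y_h+G_h)\zeta_h]$. By \eqref{eq:freeze}, $A_h\to\E^\pm[\nabla\psi(Y)\zeta]$ as $h\to0$. The variable $Y':=Y_h+G_h-G_{h/2}$ is $\calf_{t-h/2}$-measurable, and $\|Y'-Y_{h/2}\|_2\le Ch$. Conditioning on $\calf_{t-h/2}$ and using \eqref{eq:freeze} and \eqref{eq:heat}, we find
$$
|A_h-A_{h/2}|=\big|\E^\pm\big[\nabla\psi_{h/2}(Y')\zeta_h-\nabla\psi_{h/2}(Y_{h/2})\zeta_{h/2}\big]\big|\le Ch^{\alpha'/2}[\psi]_{\alpha'} .
$$
For $h_0:=1\wedge t$ we have $|A_{h_0}|=|\E^\pm[\nabla\psi_{h_0}(Y_{h_0})\zeta_{h_0}]|\le Ch_0^{-1/2}[\psi]_{\alpha'}$. Summing over $h=2^{-j}h_0$ gives \eqref{eq:claim}.
\end{proof}

\subsection{Asymptotic concavity in the horizon}

\begin{proposition}\label{pr:key}
Let $\bar\phi$ be Lipschitz. Then \eqref{eq:key} holds for every $\theta>0$ and every $x\in\calx$.
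\end{proposition}
\begin{proof}
Compactly supported curves are dense in $\calx$, and $\sup_T[V_T]<\infty$ by Corollary \ref{cor:lambda}. So we may assume that $x$ has compact support. Then $x^\pm\to x$ in $\calx$, and $V_{T\pm\theta}(x^\pm)-V_{T\pm\theta}(x)\to0$. By Lemmas \ref{lm:var} and \ref{lm:admissible} it suffices to show that the following quantity tends to zero:
\begin{align*}
\sum_\pm\E[\rho_\pm\Xi_\pm]-2\,\E\,\Xi={}&\E\big[(\rho_++\rho_--2)(\Xi-\E\,\Xi)\big]+\eps\,\E\Big[(\rho_+-\rho_-)\int_0^T\ell(y,u)\,dt\Big]\\
&+\sum_\pm\E\big[\rho_\pm\big(\bar\phi(y^\pm(T))-\bar\phi(y(T))\big)\big]+\sum_\pm c_\pm\Lambda_\pm(\ell_0).
\end{align*}
By Lemmas \ref{lm:var} and \ref{lm:rho}, the first term is $o(T^{-1/2})\,O(T^{1/2})=o(1)$. The second is $O(\eps\,T^{-1/2}\,T)=o(1)$, and the third is $O(\eps)$.

For the last term, let first $\psi\in UC^1$. The integral $\int_0^T(\psi(y^\pm)-\psi(y))\,dt$ is $O(\eps T)=O(1)$ in $L^2$, while $c_\pm\rho_\pm\to1$ in $L^2$. So Lemma \ref{lm:second}-(iii) gives $\sum_\pm c_\pm\Lambda_\pm(\psi)\to0$. This settles case (A).

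In case (B), let $\psi$ be a mollification of $\ell_0$ at scale $\varsigma\le1$. Then $\psi\in UC^1$, the difference $\ell_0-\psi$ is bounded, and $[\ell_0-\psi]_{\alpha/2}\le C\varsigma^{\alpha/2}$. By Lemma \ref{lm:smooth},
$$
\limsup_{T\to\infty}\Big|\sum_\pm c_\pm\Lambda_\pm(\ell_0)\Big|\le C\varsigma^{\alpha/2},
$$
and $\varsigma$ is arbitrary.
\end{proof}

\section{Large time behaviour of the HJB equation}\label{sec:hjb}

\subsection{Convergence to a solution of the ergodic equation}

\begin{theorem}\label{th:main}
Let Hypotheses \ref{hp:state} and \ref{hp:cost} hold. There is exactly one $\lambda\in\R$ for which the ergodic HJB equation \eqref{eq:EHJB} has a solution. For every final cost $\bar\phi$ there is a solution $(\lambda,w)$ such that
$$
\lim_{T\to\infty}\big(V_T(x)-\lambda T\big)=w(x)
$$
uniformly on compact subsets of $\calx$. In particular the convergence is uniform on bounded sets of initial data $(y_0,y_1,u_0)$.
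\end{theorem}
\begin{proof}
Let $\lambda$ be as in Corollary \ref{cor:lambda}. That corollary shows that no other constant can occur in a solution. Assume first that $\bar\phi$ is Lipschitz, and put $w_T:=V_T-\lambda T$.

\emph{Step 1: $w_{T+\theta}(x)-w_T(x)\to0$ for all $\theta>0$ and $x\in\calx$.} Call this difference $d(T)$. Proposition \ref{pr:key} says that $\limsup_{T\to\infty}[d(T)-d(T-\theta)]\le0$.

Suppose that $d(T_j)\le-\kappa<0$ along a sequence $T_j\to\infty$. Then $\limsup_jd(T_j+i\theta)\le-\kappa$ for every integer $i\ge0$. Summing, for every $L\ge1$,
$$
\limsup_j\,[w_{T_j+L\theta}(x)-w_{T_j}(x)]\le-L\kappa .
$$
For large $L$ this contradicts the boundedness of $T\mapsto w_T(x)$. If instead $d(T_j)\ge\kappa>0$, then $\liminf_jd(T_j-i\theta)\ge\kappa$ for every $i\ge0$, and we reach the same contradiction going backwards.

\emph{Step 2: convergence.} By Corollary \ref{cor:lambda} and the separability of $\calx$, there are $T_j\to\infty$ and $w\in\cald$ such that $w_{T_j}\to w$ uniformly on compact sets. Fix $x$. By Lemma \ref{lm:apriori}-(iv),
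$$
e_j:=\sup_{t\ge0,\,u\in\calu}\E\,|w_{T_j}(X_t)-w(X_t)|\to0 .
$$
Since $w_{T_j+t}=S_tw_{T_j}-\lambda t$, we have
\begin{equation}\label{eq:final}
\big|w_{T_j+t}(x)-\big(S_tw(x)-\lambda t\big)\big|\le e_j\qquad\hbox{for all }t\ge0 .
\end{equation}
Let $j\to\infty$ with $t$ fixed. Step 1 gives $S_tw(x)-\lambda t=w(x)$, so $(\lambda,w)$ is a solution. Now \eqref{eq:final} says that $|w_T(x)-w(x)|\le e_j$ for all $T\ge T_j$. Hence $w_T\to w$ pointwise, and uniformly on compact sets by equicontinuity.

\emph{Step 3: general final costs.} A uniformly continuous $\bar\phi$ is a uniform limit of Lipschitz functions, and $S_T$ is nonexpansive for the uniform distance. So the corresponding solutions converge uniformly to a function $w$ with $S_tw=w+\lambda t$, and $V_T-\lambda T\to w$. By Proposition \ref{pr:harris} every solution has seminorm at most $C/\mu$. Hence $w\in\cald$.
\end{proof}

Consider now a planner who, at each time $j\theta$, picks a plan that is $\eta$-optimal for the horizon $T>\theta$ and follows it for a time $\theta$. By Lemma \ref{lm:dpp}-(ii) the resulting control satisfies
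\begin{equation}\label{eq:rolling}
\E\Big[\int_{j\theta}^{(j+1)\theta}\ell(y,u)\,dt+V_{T-\theta}(X_{(j+1)\theta})\Big]\le\E\,V_T(X_{j\theta})+\eta,\qquad j\ge0 .
\end{equation}
In discrete time this procedure can remain suboptimal for all $T$ when the optimal regime is periodic \cite{MG}. In our setting this does not happen.

\begin{corollary}\label{cor:rolling}
Fix $x\in\calx$ and $\theta>0$. Every control satisfies $\liminf_{t\to\infty}t^{-1}\E\int_0^t\ell(y,u)\,ds\ge\lambda$. There is a function $\omega(T)$, tending to $0$ as $T\to\infty$, such that \eqref{eq:rolling} implies
$$
\limsup_{t\to\infty}\frac1t\,\E\int_0^t\ell(y,u)\,ds\le\lambda+\frac{\omega(T)+\eta}\theta .
$$
\end{corollary}
\begin{proof}
The first claim follows from Corollary \ref{cor:lambda}. Put $\omega(T):=\sup_{t,u}\E|(V_T-V_{T-\theta})(X_t)-\lambda\theta|$. It tends to zero by Theorem \ref{th:main} and Lemma \ref{lm:apriori}-(iv). Summing \eqref{eq:rolling} over $j<L$ gives
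$$
\E\int_0^{L\theta}\ell(y,u)\,ds\le V_T(x)-\E V_T(X_{L\theta})+L\big(\lambda\theta+\omega(T)+\eta\big),
$$
and the first two terms on the right are bounded in $L$.
\end{proof}

\subsection{Uniqueness for the ergodic equation}

As for first order equations, the limit $w$ may depend on $\bar\phi$ by more than a constant. We show that nondegenerate noise prevents this for linear equations, under a condition at infinity on the cost. The noise cannot steer the stored controls, so the irreducibility argument of \cite{DHT,HMR} is not available. It can, however, push $y$ so far away that their effect on the cost becomes affine.

\begin{theorem}\label{th:unique}
Let Hypotheses \ref{hp:state} and \ref{hp:cost} hold with $f=0$, $F=0$ and $\sigma$ onto. Assume that for every $e\in\R^n\setminus\{0\}$ there is $p(e)\in\R^n$ such that
\begin{equation}\label{eq:slope}
\lim_{R\to+\infty}\big[\ell_0(Re+h)-\ell_0(Re)\big]=\langle p(e),h\rangle\qquad\hbox{locally uniformly in }h.
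\end{equation}
Then the solution $w$ of \eqref{eq:EHJB} is unique up to an additive constant.
\end{theorem}
Condition \eqref{eq:slope} holds for instance if $\ell_0$ has a limit at infinity, for $\ell_0(y)=\pm|y|$, and for sums of such functions.

\medskip
\begin{proof}
Let $w_1,w_2$ be solutions and $\Delta:=w_1-w_2$. If $u$ is $\eta$-optimal for $S_tw_2(x)$, then
\begin{equation}\label{eq:sub}
\Delta(x)\le\E\,\Delta(X_t)+\eta .
\end{equation}
Let $t\to\infty$, use Lemma \ref{lm:apriori}-(i), and exchange the roles of $w_1$ and $w_2$. This shows that $\Delta$ is bounded.

\emph{Step 1: a direction reached by the noise.} The function $\det\big(zI-\int e^{z\xi}a(d\xi)\big)$ is entire of exponential type and behaves like $z^n$ as $z\to+\infty$. So it has a zero, by Hadamard's theorem. Hence $x'(t)=\int a(d\xi)x(t+\xi)$ has a nontrivial real analytic solution $x_*$ on $\R$. It is nonzero almost everywhere, and its restriction to $[0,\infty)$ belongs to $\calx$.

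Let $t_*:=1+d$, and let $\vartheta$ be smooth with $\vartheta=0$ on $(-\infty,0]$ and $\vartheta=1$ on $[1,\infty)$. Put $\bar y(t):=\vartheta(t)x_*(t-t_*)$. Since $\sigma$ is onto, $\bar y'(t)-\int a(d\xi)\bar y(t+\xi)=\sigma v(t)$ for a bounded function $v$ supported in $[0,t_*]$. Thus $\bar y=r*\sigma v$, and in particular
\begin{equation}\label{eq:reach}
\int_0^{t_*}r(t_*+s-\tau)\sigma v(\tau)\,d\tau=x_*(s),\qquad s\ge0 .
\end{equation}

\emph{Step 2: the extrema of $\Delta$ are approached along $x_*$.} Fix $R\ge1$. Take $x_j$ with $\Delta(x_j)\to\sup\Delta$, and $t_j\ge t_*$ with $e^{-\gamma t_j}\|x_j\|\le1$. Take control systems that are $1/j$-optimal for $S_{t_j}w_2(x_j)$. By \eqref{eq:sub}, the bounded nonnegative variables $\sup\Delta-\Delta(X_{t_j})$ have expectations tending to zero.

Let $\P_j$ be the probability under which $dW_j:=dW-Rv(t-t_j+t_*)\,dt$ is a Brownian motion. The $L^2$ norm of its density does not depend on $j$, so the expectations tend to zero under $\P_j$ too. By \eqref{eq:reach}, $X_{t_j}=Rx_*+\tilde X$, where $\tilde X$ is the state at time $t_j$ driven by $W_j$. By Lemma \ref{lm:apriori}-(i), $\P_j(\|\tilde X\|\le4C_0)\ge1/2$. Hence there is $z_R$ with $\|z_R\|\le4C_0$ such that the first inequality below holds. By symmetry there is $z_R'$ with $\|z'_R\|\le 4C_0$ such that the second holds:
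\begin{equation}\label{eq:extrema}
\Delta(Rx_*+z_R)\ge\sup\Delta-1/R,\qquad\Delta(Rx_*+z'_R)\le\inf\Delta+1/R .
\end{equation}

\emph{Step 3: conclusion.} Let $\tilde y,\tilde y'$ be the trajectories from $z_R,z_R'$ under the same control system. By linearity $\tilde y-\tilde y'=z_R-z'_R$, and the trajectories from $Rx_*+z_R$ and $Rx_*+z_R'$ are $Rx_*+\tilde y$ and $Rx_*+\tilde y'$. The function $p$ is bounded and Borel, so we may set
$$
P_R(t):=\langle p(x_*(t)),z_R(t)-z'_R(t)\rangle .
$$
Use $w_i=S_tw_i-\lambda t$ at the two initial states and let $t\to\infty$. The difference of the final terms vanishes by Lemma \ref{lm:apriori}-(i) and (iii). For $i=1,2$ we get
$$
\Big|w_i(Rx_*+z_R)-w_i(Rx_*+z'_R)-\int_0^\infty P_R\,dt\Big|\le\sup_{u\in\calu}\int_0^\infty\E\big|\ell_0(Rx_*+\tilde y)-\ell_0(Rx_*+\tilde y')-P_R\big|\,dt .
$$
The expression under the expectation is at most $Ce^{-\alpha\gamma t}$. The variables $\tilde y(t),\tilde y'(t)$ are bounded in $L^2$ uniformly in $R$ and $u$. So by \eqref{eq:slope} the expectation tends to zero as $R\to\infty$, uniformly in $u$, at every $t$ with $x_*(t)\ne0$. The right side therefore tends to zero. Subtracting the cases $i=1$ and $i=2$ and using \eqref{eq:extrema}, we obtain $\sup\Delta=\inf\Delta$.
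\end{proof}

\subsection{Two counterexamples}\label{ss:examples}

The first example shows that in case (A) the class $UC^1$ cannot be replaced by the Lipschitz class, even for convex costs. Equivalently, the noise cannot be dropped from case (B). It is modelled on the classical examples of non-convergence for first order equations, see \cite{BS}.

\begin{example}\rm
Identify $\R^4$ with $\C^2$, let $U$ be the closed unit disc of $\C$, and take $\sigma=0$ and
$$
z_1'=(-1+i)z_1+u,\qquad z_2'=(-2+i)z_2+u,
$$
$$
\ell_0=|z_1-2z_2|,\qquad\ell_1=0,\qquad\bar\phi=\operatorname{Re}(z_1-z_2).
$$
Hypothesis \ref{hp:state} holds. The difference $\zeta:=z_1-z_2$ satisfies $\zeta'=i\zeta-(z_1-2z_2)$. Hence $|\zeta(T)-e^{iT}\zeta(0)|\le\int_0^T\ell_0\,dt$, and every control costs at least $\operatorname{Re}(e^{iT}\zeta(0))$. From the initial state $(1,1/2)$ the control $u(t)=e^{it}$ gives $z(t)=e^{it}(1,1/2)$ and attains this bound. So $V_T=\frac12\cos T$, and \eqref{eq:question} fails.

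By Theorem \ref{th:main}, \eqref{eq:question} is restored by any nondegenerate noise, however small. It is also restored by replacing $\ell_0$ with $(1+\ell_0^2)^{1/2}$, although the periodic trajectory above then remains optimal in the long run.
\end{example}

As in \cite{GM1}, our cost does not involve the past of the control, and the state equation is linear in that past. The second example shows that neither restriction can be removed, even with smooth data and nondegenerate noise.

\begin{example}\rm
Let $n=m=1$, $U=[-1,1]$ and $dy=(-y+u)\,dt+\sigma\,dW$, with any $\sigma$. Take $u_0\equiv1$, the running cost $c(t):=1+u(t)u(t-d)$, and $\bar\phi(y):=(1-e^{-d})y$. Let $\bar u$ be the extension of $u_0$ given by $\bar u(t)=-\bar u(t-d)$. Its running cost is zero.

For any control $u$ put $v:=u\bar u$. Then $|u-\bar u|=1-v$, we have $v=1$ on $[-d,0)$, and
$$
c(t)=1-v(t)v(t-d)\ge|v(t)-v(t-d)| .
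$$
Summing along $t,t-d,t-2d,\dots$ shows that $\int_I|u-\bar u|\,dt\le\int_0^Tc\,dt$ for every interval $I\subset[0,T]$ of length at most $d$. Consequently
$$
(1-e^{-d})\int_0^Te^{-(T-t)}|u-\bar u|\,dt\le\int_0^Tc\,dt ,
$$
so $\bar u$ is optimal for every $T$. Thus $V_T=(1-e^{-d})\bar m(T)$, where $\bar m'=-\bar m+\bar u$ and $\bar m(0)=y_0$. This function is bounded and has no limit.

The product can also be moved from the cost to the dynamics. Add a component $dy_2=(-y_2+c(t))\,dt+dW_2$, use the running cost $y_2$, and add $y_2$ to the final cost. This changes $V_T$ only by the constant $y_2(0)$.
\end{example}

\end{document}
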